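\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Uc}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Atoms of Compacta under Open Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The {\bf atoms} of a compact metric space are the elements of its finest upper semi-continuous decomposition into subcontinua whose quotient is a Peano compactum, when there is such a decomposition. Luo, Yang and Yao proved that a branched covering $f$ of the sphere sends every atom of $f^{-1}(K)$ onto an atom of $K$. We prove this for all open maps between closed surfaces. For branched coverings between arbitrary closed surfaces, it was only known that atoms go into atoms. No ambient map is needed: if $f:L\to K$ is a finite-to-one open surjection and one of the two compacta lies on a surface or is Suslinian, then both have atoms and $f$ sends atoms onto atoms. We also show that the statement fails for a branched covering of the $3$-sphere, even when the atoms exist on both sides, and we determine the compact polyhedra in which every compactum has atoms.
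\end{abstract}
\maketitle

\tableofcontents

\section{Motivations and Results}

In this paper a {\bf compactum} is a nonempty compact metric space, and all maps are continuous. A compactum is a {\bf Peano compactum} if its components are locally connected and, for each $c>0$, only finitely many of them have diameter greater than $c$. An upper semi-continuous (usc) decomposition of a compactum $K$ into subcontinua is a {\bf Peano decomposition} if its quotient is a Peano compactum. A Peano decomposition that refines all the others is called the {\bf core decomposition} of $K$ and is denoted by $\Dc_K^{PC}$. Its elements are the {\bf atoms} of $K$, its quotient is the {\bf Peano model} of $K$, and the projection onto this model is denoted by $\pi_K$.

Core decompositions go back to FitzGerald and Swingle \cite{FS67}. Following Kiwi's work on polynomial Julia sets \cite{Kiwi04}, Blokh, Curry and Oversteegen \cite{BCO11,BCO13} constructed the Peano model of an unshielded planar compactum and showed that a polynomial acts on the model of its Julia set. Loridant, Luo and Yang proved that every planar compactum has a core decomposition, while some continua in $\bbR^3$ have none \cite[Theorem 7 and Example 7.1]{LLY}. In answer to a question of Curry \cite[Question 5.4]{Curry10}, Luo, Yang and Yao \cite[Theorem 1.1]{LYY} then established the {\bf invariance of atoms}: for a branched covering $f:\widehat\bbC\to\widehat\bbC$ and a compactum $K\subset\widehat\bbC$, the image of each atom of $f^{-1}(K)$ is an atom of $K$.

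The closest later work is by Luo, Thuswaldner, Yao and Zhang \cite{LTYZ}. They prove that compacta on closed surfaces have core decompositions \cite[Theorem 2.3]{LTYZ}. They also prove that a branched covering between closed surfaces sends atoms {\em into} atoms, and {\em onto} atoms if it is unbranched \cite[Theorem 2.5]{LTYZ}.

We will obtain ``onto'' for all branched coverings between closed surfaces, as a special case of a theorem that involves no ambient map. A {\bf surface} is a second countable $2$-manifold, and a {\bf closed surface} is a compact connected one without boundary. We call a compactum $K$ {\bf admissible} if it satisfies one of the following conditions.
\begin{itemize}
\item[(A1)] There is a closed set $Z\subset K$, at most countable, such that $K\setminus Z$ embeds in a surface.
\item[(A2)] $K$ is {\bf Suslinian}, that is, every family of pairwise disjoint nondegenerate subcontinua of $K$ is at most countable.
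\end{itemize}
The main theorem asks only one of the two compacta to be admissible.

\begin{theorem}\label{main}
Let $f:L\to K$ be an open surjection between compacta. Suppose that either
\begin{itemize}
\item[(a)] $L$ is admissible and every fiber of $f$ has finitely many components, or
\item[(b)] $K$ is admissible and every fiber of $f$ is finite.
\end{itemize}
Then both $K$ and $L$ have a core decomposition, and $f$ sends every atom of $L$ {\bf onto} an atom of $K$. The induced map $\overline f:\Dc_L^{PC}\to\Dc_K^{PC}$, given by $\overline f\circ\pi_L=\pi_K\circ f$, is open.
\end{theorem}

For maps between closed surfaces, the condition on the fibers in (a) turns out to be automatic. Recall that a map is {\bf light} if its fibers are totally disconnected and {\bf monotone} if they are connected.

\begin{theorem}\label{surfaces}
Let $f:S^*\to S$ be a surjection between closed surfaces. If $f$ is open then, for every compactum $K\subset S$, it sends every atom of $f^{-1}(K)$ onto an atom of $K$. Conversely, if $f$ is light and has this property then $f$ is open.
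\end{theorem}

Theorem \ref{surfaces} contains the invariance theorems of \cite{LYY} and \cite{LTYZ}. It is more general even on the sphere, where an open map may have nondegenerate continua as fibers. Such a map arises from the continuous decomposition of the plane into pseudo-arcs \cite{LW78}. When $S^*=S$ and $f^{-1}(K)=K$, the projection $\pi_K$ semi-conjugates $f|_K$ to an open self-map of the Peano model.

One might expect that admissibility serves only to make the atoms exist. This is not so.

\begin{theorem}\label{three}
There are a branched covering $f:\bbS^3\to\bbS^3$ of degree three and a continuum $K\subset\bbS^3$ such that $K$ and $L=f^{-1}(K)$ both have a core decomposition, $L$ has nondegenerate atoms, and none of these is sent onto an atom of $K$.
\end{theorem}

The degree three is the least possible, by Remark \ref{degree-two}. Nor can the surfaces in (A1) be replaced by two-dimensional polyhedra. The obstruction is the {\bf three-page book}, which consists of three rectangles (the pages) glued along a common side (the spine).

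\begin{theorem}\label{polyhedra}
For a compact polyhedron $\Pi$ the following are equivalent:
\begin{itemize}
\item[(1)] every compactum in $\Pi$ is admissible;
\item[(2)] every compactum in $\Pi$ has a core decomposition;
\item[(3)] $\Pi$ contains no copy of the three-page book.
\end{itemize}
\end{theorem}

The proofs in \cite{LLY,LTYZ,LYY} rest on the Sch\"onflies relation, which is defined by annuli or quadrilaterals in the ambient surface. We use an intrinsic variant of it, based on a special kind of continuum of convergence. A continuum $M\subset K$ is a {\bf limit continuum} of $K$ if there are a closed neighborhood $N$ of $M$ in $K$ and continua $M_n$, lying in pairwise distinct components of $N$, that converge to $M$ in the Hausdorff distance. We call $N$ a {\bf window} of $M$. Let $\Dc_K$ be the set of classes of the smallest closed equivalence relation on $K$ for which each limit continuum lies in one class. Thus a map of $K$ into a metric space is constant on every limit continuum if and only if it is constant on every element of $\Dc_K$.

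Theorem \ref{main} will be derived with the help of the next two results.

\begin{theorem}\label{core}
For every compactum $K$, the partition $\Dc_K$ is a Peano decomposition. If $K$ is admissible then $\Dc_K$ is its core decomposition.
\end{theorem}

\begin{theorem}\label{union}
If $f:L\to K$ is any open surjection between compacta, then the image of each element of $\Dc_L$ is a union of elements of $\Dc_K$.
\end{theorem}

\begin{remark}
For compacta on closed surfaces, the existence part of Theorem \ref{core} is the result of \cite{LLY,LTYZ} quoted above, and we give a different proof. The idea of deducing ``onto'' by comparing the sets $\pi_L(f^{-1}(y))$, for $y\in K$, is taken from the proof of \cite[Theorem 1.1]{LYY}. It applies here in greater generality because windows may have any shape, so that the preimage of a window is again a window. In the proof of Theorem \ref{main}, surfaces enter only through Lemma \ref{two-points}.
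\end{remark}

Section 2 contains the proof of Theorem \ref{core}. Section 3 treats Theorem \ref{union} and then Theorems \ref{main} and \ref{surfaces}. Section 4 is devoted to examples, from which Theorems \ref{three} and \ref{polyhedra} follow.

\section{On limit continua and the maps that collapse them}

The goal of this section is Theorem \ref{core}. For a subset $N$ of a compactum, $\partial N$ denotes the boundary relative to that compactum. Closed balls are written $B(x,r)$. Limits of compact sets refer to the Hausdorff distance, and $\limsup E_n$ is the closed, possibly empty, set of all limits of sequences $e_k\in E_{n_k}$ with $n_k\to\infty$. We need three classical facts.
\begin{itemize}
\item[(F1)] If $F$ is a proper closed subset of a continuum $D$, every component of $F$ meets the boundary of $F$ in $D$ \cite[Chapter V]{Nadler92}.
\item[(F2)] The components of the fibers of a map between compacta form an usc decomposition. Under a monotone surjection between compacta, the preimage of a continuum is a continuum \cite[Chapter VIII]{Whyburn42}.
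\item[(F3)] If $f:L\to K$ is an open surjection between compacta, then $f^{-1}(y)$ depends continuously on $y$. Moreover, for each continuum $C\subset K$, every component of $f^{-1}(C)$ is mapped onto $C$ \cite[Theorems 13.5 and 13.14]{Nadler92}.
\end{itemize}

Any closed neighborhood of a limit continuum $M$ that lies in a window of $M$ is again a window, as one sees by dropping finitely many $M_n$. The continuum $M$ itself can be shrunk as follows.

\begin{lemma}\label{shrink}
Let $M$ be a limit continuum of $K$, let $x\in M$, and let $h$ be a map of $K$ into a metric space that is not constant on $M$. For every small $r>0$ there is a limit continuum $M'$ with $x\in M'\subset M$ such that $h(M')$ is a nondegenerate subset of $B(h(x),r)$.
\end{lemma}
\begin{proof}
Take $r$ so small that $B=B(h(x),r)$ does not contain $h(M)$, and pick $x_n\in M_n$ with $x_n\to x$. For large $n$, let $M_n'$ be the component of $M_n\cap h^{-1}(B)$ containing $x_n$. By (F1), the set $h(M_n')$ has a point at distance $r$ from $h(x)$. Let $M'$ be the limit of a subsequence of $(M_n')$.
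\end{proof}

A {\bf Peano map} is a surjection from a compactum onto a Peano compactum under which the preimage of every continuum has finitely many components. By (F2), the projection of a Peano decomposition is a Peano map.

If a continuum $C$ is a component of a closed set $N\subset K$, we call $C\cap\partial N$ a {\bf gate} of $C$. A continuum $D$ that meets both $C$ and $K\setminus C$ must meet this gate. Indeed, $D\not\subset N$, so (F1) applies to a component of $D\cap N$ contained in $C$.

\begin{lemma}\label{gate}
Let $\phi:K\to P$ be a Peano map.
\begin{itemize}
\item[(1)] Let $C_n\subset K$ be pairwise disjoint continua with gates $E_n$, and suppose that $C_n\to C$. If $\phi$ is not constant on $C$ then $\phi(C)\subset\phi(\limsup E_n)$.
\item[(2)] If $M$ is a limit continuum with window $N$ and $\phi$ is not constant on $M$, then $\phi(M)\subset\phi(\partial N)$.
\end{itemize}
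\end{lemma}
\begin{proof}
Put $E=\limsup E_n$ and suppose that $p\in\phi(C)\setminus\phi(E)$. For large $n$ the diameters of the continua $\phi(C_n)$ are bounded away from zero, so these continua lie in finitely many components of $P$. Since their distance to $p$ tends to zero, they eventually lie in the component $P_0$ containing $p$. As $P_0$ is locally connected, $p$ has a neighborhood $Q$ in $P_0$ that is a continuum and misses $\phi(E)$.

The set $\phi^{-1}(Q)$ meets $C_n$ for all large $n$, so one of its finitely many components, say $D$, meets infinitely many $C_n$. Then $D$ is contained in none of them and hence meets infinitely many $E_n$. Thus $D$ meets $E$, contrary to the choice of $Q$. This proves (1).

For (2), apply (1) to a convergent subsequence of the components $C_n\supset M_n$ of $N$.
\end{proof}

\begin{lemma}\label{criterion}
A compactum $K$ is a Peano compactum if and only if it has no nondegenerate limit continuum.
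\end{lemma}
\begin{proof}
For the necessity, apply Lemma \ref{gate}(2) to the identity and note that $M\cap\partial N=\emptyset$.

Now suppose that $K$ is not a Peano compactum. If infinitely many components have diameter greater than some $c>0$, a sequence of them converges to a nondegenerate limit continuum with window $K$. Otherwise some component $K_0$ is not locally connected. Then there are $x\in K_0$, $r>0$ and points $x_n\in K_0\cap B(x,r)$ tending to $x$, none of which lies in the component of $N=B(x,2r)$ that contains $x$. Since components of $N$ are closed, we may assume that the $x_n$ lie in pairwise distinct ones. By (F1), the component $M_n$ of $K_0\cap B(x,r)$ containing $x_n$ has a point at distance $r$ from $x$. So a subsequence of $(M_n)$ converges to a nondegenerate limit continuum with window $N$.
\end{proof}

\begin{lemma}\label{factor}
Let $\phi:K\to P$ be a surjection between compacta.
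\begin{itemize}
\item[(1)] If $\phi$ is monotone and is constant on every limit continuum, then $P$ is a Peano compactum. In particular, monotone images of Peano compacta are Peano compacta.
\item[(2)] If $\phi$ is a Peano map, the components of its fibers form a Peano decomposition of $K$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Let $M=\lim M_n$ be a limit continuum of $P$ with window $N$. The continua $\phi^{-1}(M_n)$ lie in distinct components of $\phi^{-1}(N)$. A subsequence of them converges to a continuum $M'$ with $\phi(M')=M$, and $\phi^{-1}(N)$ is a neighborhood of $M'$. So $M'$ is a limit continuum, $M$ is a point, and Lemma \ref{criterion} applies.

(2) Let $m:K\to Y$ be the projection of this usc decomposition and write $\phi=g\circ m$. Since $g^{-1}(Q)=m(\phi^{-1}(Q))$ for all $Q\subset P$, the map $g$ is a Peano map with finite fibers. Suppose that $Y$ has a nondegenerate limit continuum, and let $y$ be one of its points. By Lemma \ref{shrink}, with $h$ the identity, there is a nondegenerate limit continuum $M\ni y$ with a window $N$ so small that $N\cap g^{-1}(g(y))=\{y\}$. The map $g$ is not constant on $M$, and yet $g(y)\notin g(\partial N)$. This contradicts Lemma \ref{gate}(2).
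\end{proof}

We call a continuum $C\subset K$ {\bf pinned} if it is the limit of pairwise disjoint continua having gates $E_n$ for which $\limsup E_n$ is finite. By Lemma \ref{gate}(1), {\em every Peano map is constant on every pinned continuum}.

To find pinned continua we use a consequence of Euler's formula: a given compact surface, with or without boundary, contains no copy of the complete bipartite graph $\mathsf K_{3,m}$ once $m$ is large.

\begin{lemma}\label{two-points}
If a limit continuum $M$ of $K$ has a neighborhood in $K$ that embeds in a surface, then $M$ lies in a pinned continuum.
\end{lemma}
\begin{proof}
Choose a window $N$ of $M$ inside that neighborhood, and regard $N$ as a subset of a surface $S$ without boundary. The boundary $\partial N$, still taken in $K$, is a compact set disjoint from $M$. So there is a compact subsurface $W\subset S$ that misses $\partial N$ and contains $M$ in its interior. Let $bW$ be the union of its boundary curves. Every point of $N'=N\cap W$ outside $bW$ is an interior point of $N'$ in $K$. Hence $N'$ is a window of $M$ and $\partial N'\subset bW$.

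Let $C_n$ be the component of $N'$ containing $M_n$, with gate $E_n=C_n\cap\partial N'$. After passing to a subsequence, $C_n$ converges to a continuum $C\supset M$, and the sets $E_n$ either are all empty or converge to a set $E\subset bW$. It is enough to show that, in the second case, $E$ has at most two points.

Otherwise there are disjoint arcs $I_1,I_2,I_3\subset bW$, each of which meets $C_n$ for all large $n$. Take any $m$ of these $C_n$. They have pairwise disjoint connected open neighborhoods in $W$. Each such neighborhood is a connected surface with boundary, so it contains a simple triod that meets $bW$ exactly in its three ends, one on each $I_i$. Attach a disk to $W$ along each $I_i$, and join its center inside the disk to the $m$ ends lying on $I_i$. This embeds $\mathsf K_{3,m}$ in a compact surface that does not depend on $m$, which is impossible.
\end{proof}

\begin{lemma}\label{pinned}
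Suppose that $K$ satisfies {\rm(A1)}. If a map $h$ of $K$ into a metric space is constant on every pinned continuum, then it is constant on every element of $\Dc_K$.
\end{lemma}
\begin{proof}
Suppose that $h$ is not constant on a limit continuum $M$. Then $h(M)$ is uncountable, so for some $x\in M$ the point $h(x)$ lies outside the countable compact set $h(Z)$. Lemma \ref{shrink} gives a limit continuum $M'\subset K\setminus Z$ on which $h$ is not constant. But $M'$ lies in a pinned continuum, by Lemma \ref{two-points}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{core}}]
By (F2), the components of the elements of $\Dc_K$ are the classes of a closed equivalence relation, and each limit continuum lies in one of them. By minimality, the elements of $\Dc_K$ are connected. So $\Dc_K$ is a Peano decomposition by Lemma \ref{factor}(1).

Let $K$ be admissible and let $\phi$ be the projection of any Peano decomposition of $K$. We must show that $\phi$ is constant on every limit continuum $M$. Under (A1) this follows from Lemma \ref{pinned}. Under (A2), let $N$ be a window of $M$. If $\phi(M)$ were nondegenerate, Lemma \ref{gate}(2) would give uncountably many fibers of $\phi$ meeting both $M$ and $\partial N$. These would be pairwise disjoint nondegenerate continua, contrary to (A2).
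\end{proof}

\begin{remark}
These lemmas also answer the questions in \cite[Remark 1.3]{LTYZ}. Given a chain of Peano decompositions of a compactum, intersect the corresponding equivalence relations. The classes are nested intersections of continua, hence continua. Let $Y$ be the quotient. Each member of the chain induces a Peano map $\phi$ on $Y$, and the closed relations $\phi(y)=\phi(y')$ decrease to the diagonal. If $Y$ had a nondegenerate limit continuum $M$ with window $N$, compactness would give a $\phi$ that is not constant on $M$ and satisfies $\phi(M)\cap\phi(\partial N)=\emptyset$, contrary to Lemma \ref{gate}(2). So $Y$ is a Peano compactum. By Zorn's lemma, every Peano decomposition is refined by a minimal one. In particular, if there is only one minimal Peano decomposition, it is the core decomposition.
\end{remark}

\section{Open maps $f:L\to K$ and the images of atoms}

We now prove Theorems \ref{union}, \ref{main} and \ref{surfaces}, in this order. Until the proof of Theorem \ref{main} is complete, $f:L\to K$ is an open surjection between compacta. For a map $\phi$ of $L$ into a compactum $P$ we set
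\[
\phi_*(y)=\phi\left(f^{-1}(y)\right)\qquad(y\in K).
\]
By (F3), $\phi_*$ is a continuous map from $K$ to the space of nonempty closed subsets of $P$.

\begin{lemma}\label{lift}
Let $C\subset K$ be a continuum and let $u\in f^{-1}(C)$.
\begin{itemize}
\item[(1)] If $C$ is a limit continuum, there is a limit continuum $C'\ni u$ of $L$ with $f(C')=C$.
\item[(2)] If $C$ is pinned and $f$ has finite fibers, there is a pinned continuum $C'\ni u$ of $L$ with $f(C')=C$.
\end{itemize}
\end{lemma}
\begin{proof}
In either case let $C_n\to C$ be the continua in the definition. By (F3) there are points $u_n\in f^{-1}(C_n)$ tending to $u$, and the component $C_n'$ of $f^{-1}(C_n)$ containing $u_n$ is mapped onto $C_n$. A subsequence of $(C_n')$ converges to a continuum $C'\ni u$ with $f(C')=C$.

In case (1), the $C_n$ lie in distinct components of a window $N$ of $C$. So the $C_n'$ lie in distinct components of $f^{-1}(N)$, which is a closed neighborhood of $C'$.

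In case (2), $C_n$ is a component of a closed set $N_n$, and the gates $E_n=C_n\cap\partial N_n$ have a finite upper limit $E$. Then $C_n'$ is a component of $f^{-1}(N_n)$, and its gate $C_n'\cap\partial f^{-1}(N_n)$ lies in $f^{-1}(E_n)$. The upper limit of these gates lies in the finite set $f^{-1}(E)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{union}}]
Let $\phi$ be the projection of $\Dc_L$, and let $y,y'$ belong to a limit continuum of $K$. By Lemma \ref{lift}(1), each $u\in f^{-1}(y)$ lies in a limit continuum of $L$ that meets $f^{-1}(y')$. Hence $\phi_*(y)\subset\phi_*(y')$, and equality holds by symmetry. It follows that $\phi_*$ is constant on each element of $\Dc_K$.

Now let $u\in\delta\in\Dc_L$, and let $y$ belong to the element of $\Dc_K$ that contains $f(u)$. Then $\phi(u)\in\phi_*(f(u))=\phi_*(y)$. This says that $\delta$ meets $f^{-1}(y)$, so $y\in f(\delta)$.
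\end{proof}

The finiteness assumptions of Theorem \ref{main} are used in Lemma \ref{lift}(2) and in the next two lemmas.

\begin{lemma}\label{compose}
Suppose that every fiber of $f$ has finitely many components, and let $\psi$ be the projection of a Peano decomposition of $K$. Then $\psi\circ f$ is a Peano map. If $L$ has a core decomposition, then $\psi\circ f$ is constant on every atom of $L$.
\end{lemma}
\begin{proof}
The preimage of a continuum under $\psi$ is a continuum $C$. Fix $y\in C$. By (F3), every component of $f^{-1}(C)$ contains a component of $f^{-1}(y)$, so $f^{-1}(C)$ has finitely many components. The last statement follows from Lemma \ref{factor}(2).
\end{proof}

\begin{lemma}\label{suslin}
If $f$ has finite fibers and $K$ is Suslinian, then $L$ is Suslinian.
\end{lemma}
\begin{proof}
Let $L_k$ be the set of those $u\in L$ for which no other point of $f^{-1}(f(u))$ is at distance less than $1/k$ from $u$. These sets cover $L$, and they are closed because $f$ is open. Write each $L_k$ as a finite union of closed sets of diameter less than $1/k$. Then $L$ becomes a countable union of compact sets $F_i$ on which $f$ is injective, and each $F_i$ is therefore Suslinian.

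By Baire's theorem and (F1), every nondegenerate continuum in $L$ has a nondegenerate subcontinuum in some $F_i$. So an uncountable disjoint family of nondegenerate continua in $L$ would produce one in a single $F_i$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Assume (a). By Theorem \ref{core}, $\Dc_L$ is the core decomposition of $L$. Let $\psi$ be the projection of any Peano decomposition of $K$. By Lemma \ref{compose}, $\psi\circ f$ is constant on the atoms of $L$, and in particular on its limit continua. By Lemma \ref{lift}(1), $\psi$ is constant on the limit continua of $K$. Hence the Peano decomposition $\Dc_K$ is the core decomposition of $K$. Taking $\psi=\pi_K$, we see that each atom of $L$ is sent into an atom of $K$. By Theorem \ref{union}, it is sent onto that atom.

Assume (b). If $K$ is Suslinian, Lemma \ref{suslin} puts us in case (a). So let $K$ satisfy (A1). Let $\mathcal E$ consist of the components of the sets $f^{-1}(d)$, where $d$ runs through $\Dc_K=\Dc_K^{PC}$. By (F3), every element of $\mathcal E$ is sent onto an atom of $K$. By Lemmas \ref{compose} and \ref{factor}(2), applied to $\pi_K\circ f$, the partition $\mathcal E$ is a Peano decomposition of $L$. We show that it is the finest one.

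Let $\phi$ be the projection of any Peano decomposition of $L$. It is constant on the pinned continua of $L$. If $y,y'$ lie in a pinned continuum of $K$, Lemma \ref{lift}(2) therefore gives $\phi_*(y)\subset\phi_*(y')$, and by symmetry $\phi_*(y)=\phi_*(y')$. By Lemma \ref{pinned}, $\phi_*$ is constant on each atom $d$ of $K$. Thus $\phi(f^{-1}(d))$ equals the finite set $\phi_*(y)$, for any $y\in d$. So $\phi$ is constant on each component of $f^{-1}(d)$, as required.

Finally, in both cases, let $U\subset\Dc_L^{PC}$ be open. The open set $f(\pi_L^{-1}(U))$ is a union of atoms, so it equals $\pi_K^{-1}(\overline f(U))$. Hence $\overline f(U)$ is open.
\end{proof}

To pass from Theorem \ref{main} to Theorem \ref{surfaces} we need the following lemma. For light maps it is part of the classical theory of Sto\"{\i}low and Whyburn \cite[Chapter X]{Whyburn42}.

\begin{lemma}\label{fibers}
Every fiber of an open map $f:S^*\to S$ between closed surfaces has finitely many components.
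\end{lemma}
\begin{proof}
Let $V\subset S$ be a connected open set and $O$ a component of $f^{-1}(V)$. Then $O$ is open, and $f(O)=f(\overline O)\cap V$ is open and closed in $V$. So $f(O)=V$. Since these components all meet one compact fiber, there are finitely many of them.

Fix $y\in S$ and a chart $\{z\in\bbC:|z|<5\}$ centered at $y$. For $i=1,2,3$ put
\[
D(r)=\{|z|<r\},\qquad \Sigma_i(a,b)=\{a<|z|<b,\ i<\arg z<i+1\}.
\]
Let $k_i$ be the number of components of $f^{-1}(\Sigma_i(3,4))$. For $0<r<1$, the first paragraph shows that $f^{-1}(\Sigma_i(2r,4))$ has at most $k_i$ components. Let $U_1,\ldots,U_l$ be the components of $f^{-1}(D(3r))$. We claim that $l$ is bounded independently of $r$.

Using the first paragraph again, choose successively
\begin{itemize}
\item a component $W_j\subset U_j$ of $f^{-1}(D(r))$,
\item a component $V_{ij}\subset U_j$ of $f^{-1}(\Sigma_i(0,3r))$ that meets $W_j$,
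\item a component $O_{ij}$ of $f^{-1}(\Sigma_i(2r,4))$ that meets $V_{ij}$.
\end{itemize}
There are $m\ge l/(k_1k_2k_3)$ indices $j$ for which $(O_{1j},O_{2j},O_{3j})$ is the same triple $(O_1,O_2,O_3)$, and we keep only these indices. The sets $O_i$ and $W_j$ are pairwise disjoint. So are the sets $V_{ij}$, and among the former sets $V_{ij}$ meets only $O_i$ and $W_j$.

Take a polygonal tree in each $O_i$ that meets $V_{ij}$ for all $j$, and one in each $W_j$ that meets $V_{ij}$ for all $i$. In $V_{ij}$ take a polygonal arc that joins the two corresponding trees and meets them only at its ends. Contracting the trees, we obtain a copy of $\mathsf K_{3,m}$ in $S^*$. This bounds $m$ and proves the claim.

If $f^{-1}(y)$ had infinitely many components then, for any $k$, it could be covered by $k$ disjoint open sets that all meet it. For small $r$ these sets would cover $f^{-1}(D(3r))$, giving $l\ge k$. This contradicts the claim.
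\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{surfaces}}]
If $f$ is open, so is its restriction $f^{-1}(K)\to K$. By Lemma \ref{fibers}, Theorem \ref{main}(a) applies.

Conversely, suppose that $f$ is light and has the stated property. Let $u\in S^*$, and let $y_n\to y=f(u)$ with $y_n\ne y$. In a chart around $y$, let $J_n$ be the segment from $y$ to $y_n$. Add to $J_n$ a sequence of disjoint parallel copies converging to it. In the resulting compactum, $J_n$ is both a limit continuum and a component, so it is an atom. Hence there is a continuum $\delta_n\ni u$ with $f(\delta_n)=J_n$. Every subsequential limit of $(\delta_n)$ is a continuum in $f^{-1}(y)$, so $\delta_n\to\{u\}$. Thus the points $y_n$ have preimages tending to $u$, and $f$ is open.
\end{proof}

\section{Examples}

The examples below test the hypotheses of Theorem \ref{main}. The first concerns the conditions on the map.

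\begin{example}
Let $L=\{0,1,\frac12,\frac13,\ldots\}\times[0,1]$. Its only nondegenerate atom is $\{0\}\times[0,1]$. The projection $L\to[0,1]$ is open and has countable fibers, but it sends this atom onto $[0,1]$, whose atoms are points. So ``finite'' cannot be relaxed to ``countable''.

Next, add an isolated point $p$ to $L$ and retract $L\cup\{p\}$ onto $L$ by sending $p$ to $(0,0)$. This map is at most two-to-one, and the image of the atom $\{p\}$ is not an atom. So openness cannot be omitted.
\end{example}

For Theorem \ref{three} we take a hexagon with three families of parallel chords and attach graphs to it, in such a way that collapsing any one family gives a Peano continuum. A reflection singles out one family, whereas a group that permutes all three forces the whole hexagon to collapse.

\begin{example}\label{hexagon}
Identify $\bbR^3$ with the subspace $\{(x_1,x_2,x_3,t):x_1+x_2+x_3=0\}$ of $\bbR^4$. The rotations
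\[
\rho(x_1,x_2,x_3,t)=(x_2,x_3,x_1,t),\qquad \sigma(x_1,x_2,x_3,t)=(-x_2,-x_1,-x_3,-t)
\]
generate a dihedral group $G$ of order six, which preserves the regular hexagon
\[
H=\{t=0,\ |x_1|\le1,\ |x_2|\le1,\ |x_3|\le1\}.
\]
A {\bf strip} is a set $A=H\cap\{a\le x_3\le b\}$ with $-1\le a<b\le1$. In particular, $H$ is a strip. An {\bf $i$-chord} of $A$ is a nonempty set of the form $A\cap\{x_i=c\}$. Since $A$ is a convex polygon, its chords form a compact family in the Hausdorff distance. We write $\ell_c=H\cap\{x_3=c\}$. Every $1$-chord and every $2$-chord of $H$ meets $\ell_0$.

If $a,b\in\frac1n\bbZ$, the chords with $c\in\frac1n\bbZ$ are called {\bf lattice chords}. They cut $A$ into triangles, and their union is a connected graph $\Lambda(n,A)$. A {\bf pattern} is a triple $(n,A,V)$, where $V$ is a set of vertices of $\Lambda(n,A)$ that meets every lattice chord in each of the three directions. There are finitely many patterns for each $n$. List all patterns as $(n_j,A_j,V_j)$ with $j\ge1$, so that $n_j\to\infty$.

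For each $j$ we build a connected graph $\Gamma_j$. Move every vertex $v$ of $\Lambda(n_j,A_j)$ to a point $v'\in\{t>0\}$ with $|v'-v|<1/j$, and join $v'$ to $w'$ by a segment whenever $v$ and $w$ are adjacent. For each $v\in V_j$, add a segment from $v'$ to a point $v''\in H$ with $|v''-v|<1/j$. The points $v''$ are the {\bf feet} of $\Gamma_j$. We choose the feet in distinct free $G$-orbits, and then the points $v'$ one at a time in general position, so that the graphs $g\Gamma_j$ with $g\in G$ and $j\ge1$ are pairwise disjoint. Then
\[
X=H\cup\bigcup_{j\ge1}\bigcup_{g\in G}g\Gamma_j
\]
is a $G$-invariant continuum. The set $\Gamma_j\setminus H$ is open in $X$. Hence $\partial\Gamma_j$, which is a gate of $\Gamma_j$, consists of feet.
\end{example}

\begin{lemma}\label{three-models}
For $i=1,2,3$, the $i$-chords of $H$ and the points of $X\setminus H$ form a Peano decomposition $\Fc_i$ of $X$.
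\end{lemma}
\begin{proof}
The decomposition is clearly usc, and $X\setminus H$ is locally a finite graph. Let $\ell=H\cap\{x_i=c\}$ be a chord. The sets $U_\varepsilon=X\cap\{|x_i-c|<\varepsilon,\ |t|<\varepsilon\}$ form a base of saturated neighborhoods of $\ell$. The component $C$ of $U_\varepsilon$ containing $\ell$ contains the convex set $H\cap U_\varepsilon$, so it is saturated. It suffices to show that $C$ is a neighborhood of $\ell$.

From any point of $g\Gamma_j$ we can move along an edge to a vertex $gv'$, follow the copy of a lattice chord through $v$ to a vertex coming from $V_j$, and go down to its foot. If the direction of the chord is suitably chosen, $x_i$ varies by at most $\eta_j=1/n_j+2/j$ along this path. Also $|t|<1/j$ there. Fix $J$ with $\eta_j<\varepsilon/2$ for all $j>J$. Then $C$ contains $U_{\varepsilon/2}\cap g\Gamma_j$ whenever $j>J$.

The rest of $X$ lies in the union of $H$ and the graphs $g\Gamma_j$ with $j\le J$. This union is a polyhedron, so $C$ contains a neighborhood of $\ell$ in it as well.
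\end{proof}

\begin{lemma}\label{chord}
Let $\phi$ be a Peano map on $X$ that is not constant on a strip $A$. Then for every $p\in\phi(A)$ the fiber $F=\phi^{-1}(p)$ contains a chord of $A$.
\end{lemma}
\begin{proof}
Suppose not. By compactness there is $r>0$ such that every chord of $A$ has a point at distance at least $2r$ from $F$. For large $n$, let $A^n$ be the largest strip in $A$ with bounds in $\frac1n\bbZ$, and let $V^n$ be the set of vertices of $\Lambda(n,A^n)$ at distance at least $r$ from $F$. Each lattice chord of $A^n$ extends to a chord of $A$, in which its vertices are $O(1/n)$-dense. So $(n,A^n,V^n)$ is a pattern for all large $n$.

The corresponding graphs $\Gamma_j$ are pairwise disjoint and converge to $A$, and the upper limit of their gates misses $F$. This contradicts Lemma \ref{gate}(1).
\end{proof}

\begin{lemma}\label{rigid}
If $\phi$ is a Peano map on $X$ with $\phi\circ\sigma=\phi$, then $\phi$ is constant on every $\ell_c$.
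\end{lemma}
\begin{proof}
Call a chord {\em flat} if $\phi$ is constant on it. The set $T=\{c\in[-1,1]:\ell_c\text{ is flat}\}$ is closed and symmetric about $0$. Suppose that $T\ne[-1,1]$. We will find a strip $A$ on which $\phi$ is not constant, but on whose flat chords $\phi$ takes only finitely many values. Since $\phi(A)$ is then infinite, this contradicts Lemma \ref{chord}.

First let $0\in T$. Take a component of $[0,1]\setminus T$, with closure $[a,b]$, and let $A$ be the corresponding strip. Then $a\in T$, and at most two $3$-chords of $A$ are flat. Every $1$-chord or $2$-chord of $A$ meets $\ell_a$, because its extension to $H$ meets $\ell_0$. So on those that are flat, $\phi$ takes the single value $\phi(\ell_a)$.

Now let $0\notin T$. The component of $[-1,1]\setminus T$ containing $0$ has closure $[-b,b]$ with $b>0$. Let $A$ be the corresponding strip. Again at most two of its $3$-chords are flat. The map $\sigma$ exchanges the chords $\{x_1=c\}$ and $\{x_2=-c\}$ of $A$, so the flat $2$-chords give the same values as the flat $1$-chords. Suppose that the chords $\{x_1=c\}$ and $\{x_1=c'\}$ of $A$ are flat and $|c-c'|\le b$. The point $(c,-c',c'-c,0)\in A$ lies on the first of them and on the $\sigma$-image of the second, so they give the same value. As $[-1,1]$ is covered by finitely many intervals of length $b$, only finitely many values occur.
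\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{three}}]
Let $G$ act on $\bbS^3=\bbR^3\cup\{\infty\}$, and let $f:\bbS^3/\langle\sigma\rangle\to\bbS^3/G$ be the natural map. In a suitable complex coordinate on the unit sphere $\bbS^2$ we have $\rho(z)=e^{2\pi{\bf i}/3}z$ and $\sigma(z)=1/z$. So $\bbS^2/\langle\sigma\rangle\to\bbS^2/G$ is the map $z+z^{-1}\mapsto z^3+z^{-3}$, that is, the polynomial $w\mapsto w^3-3w$. The map $f$ is its suspension, hence a branched covering of degree three between $3$-spheres.

Put $K=X/G$ and $L=X/\langle\sigma\rangle=f^{-1}(K)$. The orbit maps $q_K:X\to K$ and $q_L:X\to L$ are open and have finite fibers.

Since $\sigma$ permutes the elements of $\Fc_3$, their images under $q_L$ form an usc decomposition of $L$ into continua. Its quotient is a continuous image of the Peano continuum $X/\Fc_3$, so it is a Peano decomposition. Let $\psi$ be the projection of any other Peano decomposition of $L$. By Lemma \ref{compose}, $\psi\circ q_L$ is a Peano map, and by Lemma \ref{rigid} it is constant on every $\ell_c$. Therefore $L$ has a core decomposition, whose nondegenerate atoms are the sets $q_L(\ell_c)$.

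Likewise, collapsing $q_K(H)$ to a point turns $K$ into a continuous image of $X/\Fc_3$. If $\psi$ is the projection of any Peano decomposition of $K$, then $\psi\circ q_K$ is a $G$-invariant Peano map. By Lemma \ref{rigid} it is constant on the $3$-chords of $H$, and by invariance also on the $1$-chords. The latter all meet $\ell_0$, so it is constant on $H$. Therefore $K$ has a core decomposition, whose only nondegenerate atom is $q_K(H)$.

The image $f(q_L(\ell_c))=q_K(\ell_c)$ is a proper subset of $q_K(H)$, because six segments do not cover $H$. So it is not an atom.
\end{proof}

\begin{remark}\label{degree-two}
Let $f:L\to K$ be an open surjection between compacta that is at most two-to-one, and suppose only that $L$ has a core decomposition. By (F3), exchanging the points of each fiber is a homeomorphism of $L$, so it permutes the atoms. The images of the atoms thus form an usc decomposition of $K$, whose quotient is the orbit space of an involution of $\Dc_L^{PC}$. Orbit maps are open, so this quotient is a Peano compactum by Lemmas \ref{lift}(1) and \ref{criterion}. By Lemma \ref{compose}, the decomposition is the core decomposition of $K$. Hence there is no example of degree two as in Theorem \ref{three}.
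\end{remark}

The continuum $X$ of Example \ref{hexagon} has no core decomposition. Indeed, only the decomposition into points refines both $\Fc_1$ and $\Fc_3$, and $X$ is not locally connected because its image $X/G$ is not. We now transfer this failure to the three-page book. The following is an analogue of Hurewicz's theorem that every compactum is a monotone image of a compactum in $\bbR^3$ \cite{Hurewicz30}. Its proof iterates the well-known embedding of finite graphs in three pages, for which see \cite{Atneosen68}.

\begin{theorem}\label{book}
Every compactum $Y$ is a monotone image of a compactum in the three-page book.
\end{theorem}
\begin{proof}
The first two pages form a disk, which we call the {\em floor}. A {\em drawing} of a finite graph is a polygonal embedding in the book with the following properties: the vertices lie on the spine; each edge leaves its ends within the floor; each edge meets the spine in finitely many other points and changes page at each of them; and the graph avoids the free sides of the pages. We allow one exception. Some vertices of degree one may be {\em terminals}, which lie at prescribed distinct points on the boundary of the floor, off the spine.

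Drawings always exist. First place the graph in the floor with finitely many transverse double points. Use a piecewise linear homeomorphism of the floor, fixing its boundary, to carry the double points and the nonterminal vertices to the spine. We arrange that at each double point a short piece of one strand runs along the spine, and that the edges are otherwise transverse to the spine. Then push those short pieces into the third page.

A drawing without terminals can be thickened. Each vertex becomes a {\em block}, a small neighborhood that is itself a three-page book. The rest of each edge becomes a {\em band}, a thin disk that meets the blocks in two arcs on the boundaries of their floors. Where the edge crosses the spine, the band stays in the two pages used by the edge. The blocks are pairwise disjoint, and so are the bands.

Choose finite covers $\Uc_k$ of $Y$ by nonempty closed sets of diameter less than $1/k$, such that each member of $\Uc_{k+1}$ lies in a designated member of $\Uc_k$, called its parent. Let $\Theta_k$ be the graph with vertex set $\Uc_k$ in which two members are adjacent when they intersect. Adjacent vertices have equal or adjacent parents.

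Draw and thicken $\Theta_1$. Suppose that $\Theta_k$ has been drawn and thickened. For each edge of $\Theta_{k+1}$ whose ends have different parents, run an arc lengthwise through the band joining those parents, keeping all these arcs disjoint and parallel. Their ends serve as terminals. In each block, draw the children of the corresponding vertex, the edges among them, and the partial edges that lead to the terminals. This gives a drawing of $\Theta_{k+1}$. Thicken it so slightly that each new block or band lies in the union of the old blocks and bands in which its vertex or edge was drawn.

For $y\in Y$, let $C_k(y)$ be the union of the blocks of those members of $\Uc_k$ that contain $y$, together with the bands joining two such blocks. These members are pairwise adjacent, so $C_k(y)$ is a continuum. By construction $C_{k+1}(y)\subset C_k(y)$, and hence $C(y)=\bigcap_kC_k(y)$ is a continuum. If $y$ and $y'$ are at distance at least $1/k$, then $C_k(y)$ and $C_k(y')$ are disjoint.

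Each set $\{(x,y):x\in C_k(y)\}$ is a finite union of products of compact sets, so $\{(x,y):x\in C(y)\}$ is compact. The first projection embeds this compactum in the book, and the second maps it monotonically onto $Y$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{polyhedra}}]
Theorem \ref{core} shows that (1) implies (2).

Assume (3), and triangulate $\Pi$. There is no simplex of dimension three, and no edge lies in three triangles. After the vertices are removed, $\Pi$ becomes a disjoint union of open intervals and surfaces with boundary, which embeds in a surface. So every compactum in $\Pi$ satisfies (A1), and (1) holds.

To see that (2) implies (3), let $X$ be the continuum of Example \ref{hexagon}. By Theorem \ref{book} there are a compactum $X'$ in the book and a monotone surjection $q:X'\to X$. We show that $X'$ has no core decomposition, arguing as in \cite[Section 7]{LLY}.

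Suppose that it has one. Let $\mathcal E$ be the finest usc decomposition of $X$ for which the image of each atom of $X'$ lies in one element. By (F2) its elements are continua. Its quotient is a monotone image of the Peano model of $X'$, so $\mathcal E$ is a Peano decomposition by Lemma \ref{factor}(1). If $\psi$ is the projection of any Peano decomposition of $X$, then $\psi\circ q$ is monotone and hence constant on the atoms of $X'$. So $\psi$ is constant on the elements of $\mathcal E$. Thus $\mathcal E$ is a core decomposition of $X$, a contradiction.
\end{proof}

\end{document}
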